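\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
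\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title[Singular points for arbitrary cone actions]{Singular points for arbitrary cone actions: classification and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which cones admit non-obvious divergent orbits on $\SL(d,\RR)/\SL(d,\ZZ)$ for every $d$, and more generally on every arithmetic quotient of a semisimple group whose rational and real ranks agree. A closed convex cone $C$ admits such an orbit if and only if it shares a nonzero point with the convex cone spanned by the roots outside $C$. A classification was previously available in rank at most two. We also find all algebraic constraints that divergence along $C$ imposes on a point, and we show that divergence along a round cone is equivalent to a linear rate of escape along its axis. Combined with theorems of Das, Fishman, Simmons and Urba\'nski, this shows that widening the ray $\diag(e^{t/m}I_m,e^{-t/n}I_n)$ to a cone of aperture $\epsilon$ lowers the Hausdorff dimension of the singular set by an amount of order $\sqrt\epsilon$, provided $m+n\ge3$ and $(m,n)\ne(2,2)$. This answers a question of Guan and Wu in the negative. For $\SL(3,\RR)$ we obtain an exact formula.
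\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular matrices and divergent trajectories}
Fix positive integers $m,n$ and put $d=m+n$. Given a real $m\times n$ matrix $\theta$ and $Q\ge1$, Dirichlet's theorem produces integer vectors $p,q$ with
\[
0<\|q\|_\infty\le Q\quad\text{and}\quad\|\theta q-p\|_\infty\le Q^{-n/m}.
\]
The matrix is \emph{singular} when the last bound can be replaced by $o(Q^{-n/m})$. A relation $\theta q=p$ with $q\neq0$ is a trivial reason for singularity. It is the only possible reason when $d=2$, but Khintchine \cite{Kh} found that there are others already for $d=3$.

Dani \cite{Dani} translated this into dynamics on the space of lattices $Y_d=\SL(d,\RR)/\SL(d,\ZZ)$. Put
\[
a_{m,n}=\begin{pmatrix}\frac1mI_m&0\\0&-\frac1nI_n\end{pmatrix},\qquad
x_\theta=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix}\ZZ^d.
\]
Then $\theta$ is singular exactly when $e^{ta_{m,n}}x_\theta$ tends to infinity in $Y_d$ as $t\to+\infty$. The size of the set of such trajectories is known. Throughout, $\dim$ denotes Hausdorff dimension.

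\begin{theorem}[\cite{Ch,CC,KKLM,DFSU}]\label{T:ray}
For $d\ge3$, the set of $x\in Y_d$ such that $e^{ta_{m,n}}x\to\infty$ as $t\to+\infty$ has dimension $\dim Y_d-\frac{mn}{m+n}$.
\end{theorem}

\subsection{Singular points for cone actions}
Let $\bG$ be a connected semisimple $\QQ$-group, let $G=\bG(\RR)$, let $\Gamma\subset\bG(\QQ)$ be an arithmetic subgroup, and put $X=G/\Gamma$. Our standing assumption is
\begin{equation}\label{E:rank}
\rank_\QQ\bG=\rank_\RR\bG\ge1.
\end{equation}
It holds for the spaces $Y_d$, for their products, and for all Chevalley groups. By \cite{TW}, equality of the ranks is precisely the condition under which a maximal $\RR$-split torus has a divergent orbit.

Let $\bS$ be a maximal $\QQ$-split torus and let $\fa\subset\fg$ be the Lie algebras of $\bS(\RR)\subset G$. Using the Killing form $\langle\cdot,\cdot\rangle$, with norm $|\cdot|$ on $\fa$, we regard the root system $\Phi$ as a subset of $\fa$. The root spaces are denoted $\fg_\alpha$. For $Y_d$, the space $\fa$ consists of the vectors in $\RR^d$ with sum zero, and the roots are positive multiples of the vectors $e_i-e_j$.

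By a \emph{cone} we mean a closed convex cone $C\subseteq\fa$, acting on $X$ through the exponential map. It may have any dimension and may contain lines.

\begin{definition}[\cite{W1}]
A point $x=g\Gamma$ is \emph{$C$-singular} if the map $a\mapsto e^ax$ from $C$ to $X$ is proper. The set of such points is $D(C,X)$. A $C$-singular point is \emph{obvious} if, for every unbounded sequence $(a_k)$ in $C$, there is a nonzero rational vector $v$ in a $\QQ$-representation of $\bG$ such that $e^{a_k}gv\to0$ along a subsequence.
\end{definition}

Obvious points play the role of the matrices with $\theta q=p$. The results of Khintchine and Theorem \ref{T:ray} therefore suggest two questions.

The first is \emph{which cones have non-obvious singular points}. For $C=\fa$ there are none, by theorems of Margulis \cite[Appendix]{TW} and of Tomanov and Weiss \cite{TW}. For linear subspaces, a conjecture of Weiss was settled in \cite{W2,T2,ST}, without assumption \eqref{E:rank}. The study of general cones was begun by Weiss \cite{W1}, who showed that both behaviors occur. Tamam \cite{T1} gave a sufficient condition for non-obvious points to exist, and a full classification when both ranks equal two. Some further cones are treated in \cite{DT}. To our knowledge no classification was known in higher rank, even for $Y_4$. The dependence of the singular set on the algebraic structure of the cone is also pointed out in \cite[Remark 1.10]{GW}.

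The second is \emph{how large $D(C,X)$ is}. Extending \cite{AGMS}, Guan and Wu \cite{GW} studied cones of aperture $\epsilon$ acting on products of spaces of lattices. They asked \cite[Problem 1.9]{GW} whether on $Y_d$, $d\ge3$, widening a ray to a cone of aperture $\epsilon$ lowers the dimension of the singular set by an amount comparable to $\epsilon$.

\subsection{The classification of cones}
Our main result answers the first question. Write $\cone(\Psi)$ for the set of nonnegative linear combinations of $\Psi$, with $\cone(\varnothing)=\{0\}$, and put
\[
C^\sharp:=\cone(\Phi\setminus C).
\]

\begin{theorem}\label{T:main}
A cone $C$ has a non-obvious singular point if and only if $C\cap C^\sharp\ne\{0\}$.
\end{theorem}

This follows from a description of all the algebraic constraints on singular points. Let $\bZ$ be the centralizer of $\bS$, and let $\bU_\beta$ be the unipotent group with Lie algebra $\fg_\beta+\fg_{2\beta}$. Let $\bH_C$ be the connected $\QQ$-group generated by $\bZ$ and the groups $\bU_\beta$ with $\beta\in\Phi\setminus C$, and put $H_C=\bH_C(\RR)$. Call $h\in H_C$ \emph{generic} if it lies on no proper $\QQ$-subvariety of $\bH_C$.

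\begin{theorem}\label{T:structure}
Let $C$ be a cone.
\begin{enumerate}
\item Every $C$-singular point has the form $hq\Gamma$ with $h\in H_C$ and $q\in\bG(\QQ)$.
\item For each $q\in\bG(\QQ)$, the generic $h\in H_C$ for which $hq\Gamma$ is $C$-singular are dense in $H_C$.
\item If $C\cap C^\sharp=\{0\}$, then $D(C,X)=H_C\bG(\QQ)/\Gamma$ and
\[
\dim D(C,X)=\dim X-\sum_{\alpha\in\Phi\cap C}\dim\fg_\alpha.
\]
\end{enumerate}
\end{theorem}

For lattices this takes a concrete form. For $\varnothing\ne I\subsetneq\{1,\dots,d\}$, put
\[
\fa_I:=\{a\in\fa: a_i\ge0\text{ for }i\in I,\ a_j\le0\text{ for }j\notin I\}.
\]

\begin{corollary}\label{C:SL}
Let $X=Y_d$. If $C\supseteq\fa_I$, then every $C$-singular lattice contains a basis of the span of $\{e_j:j\notin I\}$. If $C$ contains no $\fa_I$, then $g\ZZ^d$ is $C$-singular for a dense set of $g\in\SL(d,\RR)$ whose entries generate a field of transcendence degree $d^2-1$.
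\end{corollary}

Some special cases illustrate these statements.
\begin{enumerate}
\item For $C=\fa$ we have $\bH_C=\bZ$, and we recover the description of divergent orbits due to Margulis and Tomanov--Weiss.
\item On $Y_3$, a nonzero cone has non-obvious singular points unless it contains two linearly independent roots.
\item In higher rank, counting independent roots is not enough. On $Y_4$, all singular points of $\cone(e_1-e_2,e_1-e_3,e_1-e_4)$ are obvious, whereas $\cone(e_2-e_3,e_1-e_3,e_1-e_4)$ falls under the second case of Corollary \ref{C:SL} and has non-obvious ones.
\end{enumerate}

\subsection{Dimension of the singular set}
For $a\in\fa\setminus\{0\}$ and $0<\epsilon<\pi/2$, let $C(a,\epsilon)$ be the cone of vectors making an angle at most $\epsilon$ with $a$. Reduction theory attaches to $x\in X$ a vector $\mu(x)$ in the positive Weyl chamber, which records its position in the cusp (see \S\ref{SS:height}). For a lattice, $\mu(x)$ lists the logarithms of the successive minima, up to a bounded error.

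\begin{theorem}\label{T:speed}
Let $|a|=1$ and $0<\epsilon<\pi/2$. A point $x\in X$ is $C(a,\epsilon)$-singular if and only if
\[
|\mu(e^{ta}x)|-t\sin\epsilon\longrightarrow+\infty\qquad(t\to+\infty).
\]
\end{theorem}

Thus slow divergence, which is common for rays, is impossible in the interior of a cone. This turns the second question into one about very singular matrices. Their dimension was computed by Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, and the next two theorems rely on those computations.

\begin{theorem}\label{T:dim}
Let $d=m+n\ge3$. For all sufficiently small $\epsilon>0$,
\[
\dim Y_d-\frac{mn}{m+n}-\dim D\big(C(a_{m,n},\epsilon),Y_d\big)\asymp
\begin{cases}\sqrt\epsilon&\text{if }(m,n)\ne(2,2),\\ \epsilon&\text{if }(m,n)=(2,2),\end{cases}
\]
with implied constants depending only on $m$ and $n$.
\end{theorem}

Hence \cite[Problem 1.9]{GW} has a negative answer for every $d\ge3$. That problem is phrased for essentially singular points. These form a subset of $D(C,Y_d)$, so the proposed linear lower bound fails for them as well.

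\begin{theorem}\label{T:SL3}
Put $\epsilon_0=\arctan(\sqrt3/27)$. The dimension of $D(C(a_{1,2},\epsilon),Y_3)$ equals
\[
\begin{cases}
8-\frac23\big(\sqrt{1+2\tau-2\tau^2}+\sqrt{\tau-2\tau^2}\big)^2&\text{if }0<\epsilon\le\epsilon_0,\\
7&\text{if }\epsilon_0\le\epsilon<\pi/6,\\
6&\text{if }\pi/6\le\epsilon<\pi/2,
\end{cases}
\]
where in the first case $\tau=\tan\epsilon/(\sqrt3-\tan\epsilon)$.
\end{theorem}

\subsection{Some remaining problems}
Our arguments leave two natural problems open.

\begin{problem}
Classify the cones with non-obvious singular points when $\rank_\QQ\bG<\rank_\RR\bG$.
\end{problem}

\begin{problem}
For a general $a\in\fa$, determine how $\dim D(C(a,\epsilon),X)$ behaves as $\epsilon\to0$.
\end{problem}

By Theorem \ref{T:speed}, the second problem concerns a single one-parameter flow.

\subsection{Organization of the paper}
Section \ref{S:reduction} deduces the classification from parts (1) and (2) of Theorem \ref{T:structure}. These two parts are proved independently of each other.

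Part (1) is proved in Section \ref{S:constraint}. The key observation is that a point on a ray can be brought back to a fixed compact set, and that the return takes place near the cone spanned by the roots which are positive on the ray. If $C$ contains those roots, a $C$-singular point must escape along the ray at the largest possible speed, and this forces a parabolic subgroup to be rational.

Part (2) is proved in Section \ref{S:construction}, by perturbing rational points along one root subgroup at a time. Section \ref{S:dimension} contains the proofs of Theorems \ref{T:speed}--\ref{T:SL3}.

\section{Reduction of the classification}\label{S:reduction}

\subsection{Edges and parabolic subgroups}
Let $W$ be the Weyl group of $\Phi$. Each $w\in W$ has a representative $\dot w\in\bG(\QQ)$. Fix a closed Weyl chamber $\fa^+$, and let $a^+$ denote the point of $Wa$ lying in $\fa^+$. We shall use the standard identity
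\begin{equation}\label{E:rearr}
\max_{w\in W}\langle\xi,wa\rangle=\langle\xi^+,a^+\rangle\qquad(\xi,a\in\fa).
\end{equation}
For $\lambda\in\fa$, let $\bP_\lambda$ be the parabolic $\QQ$-subgroup whose Lie algebra and nilradical are
\[
\fp_\lambda=\fg_0\oplus\bigoplus_{\langle\alpha,\lambda\rangle\le0}\fg_\alpha,\qquad
\fu_\lambda=\bigoplus_{\langle\alpha,\lambda\rangle<0}\fg_\alpha.
\]

An \emph{edge} is a unit vector spanning a one-dimensional face of some closed Weyl chamber. For $\Psi\subseteq\Phi$, put
\[
\Psi^\circ=\{\lambda\in\fa:\langle\lambda,\beta\rangle\le0\text{ for all }\beta\in\Psi\},
\]
and let $\cE(\Psi)$ be the set of edges in $\Psi^\circ$. The cone $\Psi^\circ$ meets each closed chamber in a face, so it is spanned by $\cE(\Psi)$. By duality,
\begin{equation}\label{E:polar}
\cone(\Psi)=\{a\in\fa:\langle a,\lambda\rangle\le0\text{ for all }\lambda\in\cE(\Psi)\}.
\end{equation}
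Let $\bH[\Psi]$ be the connected $\QQ$-group generated by $\bZ$ and the $\bU_\beta$ with $\beta\in\Psi$, and let $H[\Psi]$ be its group of real points. Then $\bH[\Psi]\subseteq\bP_\lambda$ for all $\lambda\in\Psi^\circ$.

For a cone $C$ we have $\bH_C=\bH[\Phi\setminus C]$, and we write $\cE_C=\cE(\Phi\setminus C)$. Thus an edge $\lambda$ lies in $\cE_C$ exactly when $C$ contains every root $\alpha$ with $\langle\alpha,\lambda\rangle>0$. The Lie algebra $\fh_C$ of $H_C$ satisfies
\begin{equation}\label{E:sandwich}
\fg_0\oplus\bigoplus_{\beta\in\Phi\setminus C}\fg_\beta\ \subseteq\ \fh_C\ \subseteq\ \bigcap_{\lambda\in\cE_C}\fp_\lambda=\fg_0\oplus\bigoplus_{\alpha\in\Phi\cap C^\sharp}\fg_\alpha,
\end{equation}
where an empty intersection means $\fg$.

Finally, recall that each nonzero element of $\fg_\beta$ is the raising element of an $\mathfrak{sl}_2$-triple whose semisimple element is a positive multiple of $\beta$.

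\subsection{Height functions}\label{SS:height}
Let $\lambda$ be an edge and $k=\dim\fu_\lambda$. Choose a rational vector $v_\lambda$ spanning $\bigwedge^k\fu_\lambda\subset\bigwedge^k\fg$. The line $\RR v_\lambda$ is stable under $\bP_\lambda(\RR)$. Its weight is fixed by the stabilizer of $\lambda$ in $W$ and pairs negatively with $\lambda$. Hence there is $c_\lambda>0$ such that
\[
e^av_\lambda=e^{-c_\lambda\langle\lambda,a\rangle}v_\lambda\qquad(a\in\fa).
\]
The span $V_\lambda$ of $Gv_\lambda$ is a $\QQ$-representation. Both $V_\lambda$ and $c_\lambda$ depend only on $\lambda^+$. Fix a $\Gamma$-invariant lattice $\Lambda_\lambda\subset V_\lambda(\QQ)$, and a Euclidean norm on $V_\lambda$ for which the weight spaces are orthogonal.

Every weight of $V_\lambda$ is $-c_\lambda\lambda^+$ plus a sum of positive roots, and the set of weights is $W$-invariant. Therefore
\begin{equation}\label{E:lowest}
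\|e^av\|\ge e^{-c_\lambda\langle\lambda^+,a^+\rangle}\|v\|\qquad(a\in\fa,\ v\in V_\lambda).
\end{equation}
Define a continuous function on $X$ by
\[
\eta_\lambda(g\Gamma)=-\frac1{c_\lambda}\log\min_{v\in\Lambda_\lambda\setminus\{0\}}\|gv\|.
\]

By reduction theory \cite[\S\S12 and 15]{B1}, there are a compact set $\Omega\subset G$ and a finite set $\Xi\subset\bG(\QQ)$ with $G=\Omega e^{\fa^+}\Xi\Gamma$. For each $x\in X$ choose $\mu(x)\in\fa^+$ such that $x\in\Omega e^{\mu(x)}\Xi\Gamma/\Gamma$. Then, uniformly in $x$,
\begin{equation}\label{E:eta}
\eta_\lambda(x)=\langle\lambda^+,\mu(x)\rangle+O(1).
\end{equation}
Indeed, the upper bound follows from \eqref{E:lowest}. The lower bound holds because $q\Lambda_\lambda$ contains a nonzero multiple of $v_{\lambda^+}$ for each $q\in\Xi$. In particular, the choices affect $\mu$ only by a bounded amount, and a subset of $X$ is relatively compact if and only if $\mu$ is bounded on it.

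\subsection{Obvious and non-obvious points}

\begin{lemma}\label{L:obvious}
Let $\Psi\subseteq\Phi$ satisfy $C\cap\cone(\Psi)=\{0\}$, and let $q\in\bG(\QQ)$. For every $h\in H[\Psi]$, the point $hq\Gamma$ is $C$-singular and obvious. Moreover, $e^ahq\Gamma\to\infty$ as $a\to\infty$ in $C$, uniformly for $h$ in compact subsets of $H[\Psi]$.
\end{lemma}

\begin{proof}
We may assume $C\ne\{0\}$. By \eqref{E:polar} and compactness, there is $\kappa>0$ such that each $a\in C$ has $\langle a,\lambda\rangle\ge\kappa|a|$ for some $\lambda\in\cE(\Psi)$. For each $\lambda\in\cE(\Psi)$ fix a nonzero multiple $v'_\lambda\in\Lambda_\lambda$ of $q^{-1}v_\lambda$. Since $h$ preserves the line $\RR v_\lambda$,
\[
\|e^ahqv'_\lambda\|=e^{-c_\lambda\langle a,\lambda\rangle}\|hqv'_\lambda\|.
\]
These finitely many vectors witness obviousness. They also give $\max_\lambda\eta_\lambda(e^ahq\Gamma)\ge\kappa|a|-O(1)$, locally uniformly in $h$.
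\end{proof}

\begin{lemma}\label{L:nonobvious}
Let $h\in H_C$ be generic and let $a\in C^\sharp$. For every nonzero rational vector $v$ in a $\QQ$-representation $V$ of $\bG$, we have $\inf_{t\ge0}\|e^{ta}hv\|>0$.
\end{lemma}

\begin{proof}
Otherwise $hv$ lies in $V^-$, the sum of the weight spaces whose weights pair negatively with $a$. This subspace is defined over $\QQ$. As $h$ is generic, the span $V'$ of $H_Cv$ is contained in $V^-$. So the weight $\chi$ of the line $\bigwedge^{\dim V'}V'$ satisfies $\langle\chi,a\rangle<0$.

For $\beta\in\Phi\setminus C$, the elements of $\fg_\beta$ preserve $V'$ and act nilpotently, so they annihilate this line. The representation theory of $\mathfrak{sl}_2$ gives $\langle\chi,\beta\rangle\ge0$. Since $a\in C^\sharp$, we get $\langle\chi,a\rangle\ge0$, a contradiction.
\end{proof}

Parts (1) and (2) of Theorem \ref{T:structure} will be proved in the next two sections. Granting them, we finish the classification.

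\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:structure}(3)]
Suppose that $C\cap C^\sharp=\{0\}$. By Theorem \ref{T:structure}(1) and Lemma \ref{L:obvious} with $\Psi=\Phi\setminus C$, we have $D(C,X)=H_C\bG(\QQ)/\Gamma$, and all these points are obvious. This countable union of orbits has dimension $\dim\fh_C$. Since $\Phi\cap C^\sharp=\Phi\setminus C$, the dimension formula follows from \eqref{E:sandwich}.

Now suppose that $0\ne a\in C\cap C^\sharp$. By Theorem \ref{T:structure}(2), some generic $h\in H_C$ has $h\Gamma\in D(C,X)$. By Lemma \ref{L:nonobvious}, the sequence $a_k=ka$ shows that $h\Gamma$ is not obvious.
\end{proof}

\section{The algebraic constraint}\label{S:constraint}
Here we prove Theorem \ref{T:structure}(1).

\subsection{Returning from the cusp}
For $Y_d$, part (2) of the next lemma is essentially Davenport's lemma \cite{Dav}, which German \cite{Ge} has applied to uniform exponents of lattices. In general, it is known from \cite{TW} that every $e^{\fa}$-orbit meets a fixed compact set, but we need to know where this happens. The bounded Bruhat decomposition used in the proof appears in \cite[Theorem 2.1]{ST}.

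\begin{lemma}\label{L:return}
There is $c>0$ such that the following hold for all $x\in X$.
\begin{enumerate}
\item For every $a\in\fa$, we have $\dist\big(\mu(e^ax),\conv(Wa)\big)\le|\mu(x)|+c$.
\item For some $w\in W$, we have $|\mu(e^{-w\mu(x)}x)|\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{E:lowest} and \eqref{E:eta}, every edge $\lambda\in\fa^+$ satisfies
\[
\langle\lambda,\mu(e^ax)\rangle\le\langle\lambda,a^++\mu(x)\rangle+O(1).
\]
Given $\xi\in\fa$, write $\xi^+$ as a nonnegative combination of these edges. Using \eqref{E:rearr}, we obtain
\[
\langle\xi,\mu(e^ax)\rangle\le\langle\xi^+,\mu(e^ax)\rangle\le\max_{w\in W}\langle\xi,wa\rangle+|\xi|\,(|\mu(x)|+c)
\]
for a constant $c$. The right side is the support function of the closed $(|\mu(x)|+c)$-neighborhood of $\conv(Wa)$. This proves (1).

(2) Let $N^+$ and $N^-$ be the unipotent subgroups of $G$ given by the positive and negative roots, and let $Z=\bZ(\RR)$. By \eqref{E:rank}, $\bS$ is a maximal $\RR$-split torus. So the Bruhat decomposition over $\RR$ \cite[\S21]{B2} shows that the open sets $\dot wN^+ZN^-$ cover $G$. Each is homeomorphic to $N^+\times Z\times N^-$ under multiplication. As $\Omega$ is compact, every element of $\Omega$ can be written as $\dot wn_+zn_-$ with factors in fixed compact sets.

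Put $\mu=\mu(x)$ and write $x=\dot wn_+zn_-e^\mu q\Gamma$ in this way, with $q\in\Xi$. Then
\[
e^{-w\mu}x=\dot w\,(e^{-\mu}n_+e^\mu)\,z\,(e^{-\mu}n_-e^\mu)\,q\Gamma.
\]
The element $e^{-\mu}n_+e^\mu$ is bounded because $\mu\in\fa^+$. The element $e^{-\mu}n_-e^\mu$ may be large, but the orbit $N^-q\Gamma/\Gamma$ is compact, since $N^-$ is unipotent and defined over $\QQ$. Thus $e^{-w\mu}x$ lies in a compact set independent of $x$.
\end{proof}

\subsection{Rationality of parabolic subgroups}
The following lemma is the main step. The cone $E_\lambda$ in its proof is the closure of the expanding cone studied by Shi \cite{Shi}.

\begin{lemma}\label{L:rational}
If $g\Gamma$ is $C$-singular and $\lambda\in\cE_C$, then $\Ad(g^{-1})\fp_\lambda$ is defined over $\QQ$.
\end{lemma}

\begin{proof}
Put $x=g\Gamma$ and $E_\lambda=\cone\{\alpha\in\Phi:\langle\alpha,\lambda\rangle>0\}$. Since $C$ is convex, $E_\lambda\subseteq C$. Implied constants in this proof may depend on $g$ but not on $t$.

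\medskip
\textsl{Step 1: $\lambda-\conv(W\lambda)\subseteq E_\lambda$.}

Let $\xi\in\fa$ pair nonnegatively with $E_\lambda$. Then no root takes values of strictly opposite signs on $\xi$ and $\lambda$. Hence a closed chamber containing $\xi+\lambda$ contains both $\xi$ and $\lambda$. By \eqref{E:rearr}, $\langle\xi,\lambda-w\lambda\rangle\ge0$ for all $w\in W$. The inclusion follows by duality.

\medskip
\textsl{Step 2: The ray through $\lambda$ escapes at maximal speed.}

For $t\ge0$, put $\mu_t=\mu(e^{t\lambda}x)$. Let $w_t$ be given by Lemma \ref{L:return}(2) for the point $e^{t\lambda}x$, and put
\[
z_t=t\lambda-w_t\mu_t.
\]
The points $e^{z_t}x$ lie in a fixed compact set. By Lemma \ref{L:return}(1), $w_t\mu_t$ is within bounded distance of $t\conv(W\lambda)$. By Step 1, $z_t$ is therefore within bounded distance of $C$. Since $x$ is $C$-singular, $z_t$ must be bounded. Now \eqref{E:eta} and \eqref{E:rearr} give
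\[
\eta_\lambda(e^{t\lambda}x)\ge\langle\lambda,w_t\mu_t\rangle-O(1)\ge t-O(1).
\]

\medskip
\textsl{Step 3: One rational vector accounts for this speed.}

By Step 2, there are nonzero $y_t\in\Lambda_\lambda$ with $\|e^{t\lambda}gy_t\|\ll e^{-c_\lambda t}$. By \eqref{E:lowest}, $\|gy_t\|\ll1$. So the $y_t$ range over a finite set, and one vector $y$ occurs for an unbounded set of $t$.

Since $k=\dim\fu_\lambda$ is the number of negative eigenvalues of $\ad\lambda$, the smallest eigenvalue of $\lambda$ on $\bigwedge^k\fg$ is $-c_\lambda$, and its eigenspace is $\RR v_\lambda$. The decay of $e^{t\lambda}gy$ thus forces $gy\in\RR v_\lambda$. Hence the line $\RR g^{-1}v_\lambda$ is rational, and so is the subspace $\Ad(g^{-1})\fu_\lambda$. Its orthogonal complement for the Killing form is $\Ad(g^{-1})\fp_\lambda$.
\end{proof}

\subsection{The Lie algebra of $H_C$}
We next show that the constraints in Lemma \ref{L:rational} cut out exactly $H_C$. The use of a nearest point below is borrowed from instability theory \cite{Ke}.

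\begin{lemma}\label{L:lie}
For every cone $C$, we have $\fh_C=\bigcap_{\lambda\in\cE_C}\fp_\lambda$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a root with $\fg_\gamma\not\subseteq\fh_C$. By \eqref{E:sandwich}, it suffices to show that $\gamma\notin C^\sharp$. Let $\cN\subset\fa$ be the smallest set containing $\gamma$ such that
\[
\delta\in\cN,\quad\beta\in\Phi\setminus C,\quad\langle\delta,\beta\rangle>0\quad\Longrightarrow\quad\delta-\beta\in\cN.
\]
When $\langle\delta,\beta\rangle>0$, the representation theory of $\mathfrak{sl}_2$, applied to $\bigoplus_{j\in\ZZ}\fg_{\delta+j\beta}$, gives $\fg_\delta=[\fg_\beta,\fg_{\delta-\beta}]$. By induction, $\fg_\delta\not\subseteq\fh_C$ for all $\delta\in\cN$. In particular $\cN\subseteq\Phi\cap C$.

We claim that $0\notin\conv(\cN)$. A vanishing combination with positive coefficients would involve at least two elements of $\cN$, hence some $\delta\ne\gamma$. It would also give $-\delta\in C$. Write $\delta=\delta'-\beta$ with $\delta'\in\cN$ and $\beta\in\Phi\setminus C$. Then $\beta=\delta'+(-\delta)\in C$ by convexity, which is absurd.

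Let $\nu\ne0$ be the point of $\conv(\cN)$ nearest to $0$. Then $\langle\nu,\gamma\rangle\ge|\nu|^2>0$. Suppose that $\langle\nu,\beta\rangle>0$ for some $\beta\in\Phi\setminus C$. In an expression of $\nu$ as a convex combination of $\cN$, some $\delta$ with positive coefficient has $\langle\delta,\beta\rangle>0$. Moving a small weight $s$ from $\delta$ to $\delta-\beta$ shows that $\nu-s\beta\in\conv(\cN)$. This vector is shorter than $\nu$, a contradiction. So $\nu$ is nonpositive on $C^\sharp$ and positive on $\gamma$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{T:structure}(1)}
Let $g\Gamma$ be $C$-singular. If $\cE_C=\varnothing$, then $\bH_C=\bG$ by Lemma \ref{L:lie}, and there is nothing to prove. Otherwise choose a rational point $\lambda_0$ of the rational polyhedral cone $(\Phi\setminus C)^\circ$, such that each root orthogonal to $\lambda_0$ is orthogonal to the whole cone. These roots lie in $C^\sharp$. The centralizer $\bL$ of $\lambda_0$ is connected, so Lemma \ref{L:lie} gives $\bL\subseteq\bH_C$. Write $\fu=\fu_{\lambda_0}$.

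The edges $\lambda$ of the smallest face containing $\lambda_0$ lie in $\cE_C$, and $\fp_{\lambda_0}$ is the intersection of the corresponding $\fp_\lambda$. By Lemma \ref{L:rational}, $g^{-1}\bP_{\lambda_0}g$ is defined over $\QQ$. Conjugate parabolic $\QQ$-subgroups are conjugate under $\bG(\QQ)$ \cite[Theorem 20.9]{B2}, and a parabolic subgroup is its own normalizer. Hence
\[
g=luq\qquad\text{with }l\in\bL(\RR),\ u\in\exp\fu,\ q\in\bG(\QQ).
\]

We use the following standard fact. If $\fv\subseteq\fu$ is an $\ad(\lambda_0)$-stable subalgebra defined over $\QQ$, then $v\mapsto\Ad(v)\lambda_0$ is a bijection from $\exp\fv$ onto $\lambda_0+\fv$, under which rational points correspond. It is proved by solving for $\log v$ one eigenspace of $\ad(\lambda_0)$ at a time, all the eigenvalues being negative.

By Lemmas \ref{L:rational} and \ref{L:lie}, $\Ad(g^{-1})\fh_C$ is defined over $\QQ$. Since $l\in H_C$, so is $\Ad(u^{-1})\fh_C$. Consider the affine space
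\[
\Ad(u^{-1})\fh_C\cap(\lambda_0+\fu)=\Ad(u^{-1})\big(\lambda_0+(\fh_C\cap\fu)\big).
\]
It is nonempty and defined over $\QQ$, so it has a rational point. By the fact for $\fv=\fh_C\cap\fu$, this point is $\Ad(u^{-1}v)\lambda_0$ for some $v\in\exp(\fh_C\cap\fu)$. By the fact for $\fv=\fu$, we have $u^{-1}v\in\bG(\QQ)$. Therefore
\[
g=(lv)\,(u^{-1}v)^{-1}q\in H_C\bG(\QQ).
\]
This proves Theorem \ref{T:structure}(1). \qed

\section{The construction of generic singular points}\label{S:construction}
Our construction descends from Khintchine's scheme, as developed by Dani \cite{Dani} and Weiss \cite{W1}, in which one passes repeatedly from one family of obvious points to another. The families used here are the orbits of the groups $H[\{\beta\}]$, $\beta\notin C$, through rational points.

We need the real approximation theorem \cite[Theorem 7.7]{PR}: if $\bH$ is a connected linear algebraic $\QQ$-group, then $\bH(\QQ)$ is dense in $\bH(\RR)$.

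\subsection{Proof of Theorem \ref{T:structure}(2)}
Fix $q\in\bG(\QQ)$ and a continuous function $\phi:X\to(0,1]$ vanishing at infinity. For $h\in H_C$, define
\[
F_h:C\to(0,1],\qquad F_h(a)=\phi(e^ahq\Gamma).
\]
Let $\mathcal B$ be the Banach space of continuous functions on $C$ vanishing at infinity, with the supremum norm. Then $hq\Gamma$ is $C$-singular if and only if $F_h\in\mathcal B$.

\medskip
\textsl{Step 1: Continuity along one root.}

Call $\Psi\subseteq\Phi\setminus C$ \emph{elementary} if it has at most one element. Then $C\cap\cone(\Psi)=\{0\}$. Let $h\in\bH_C(\QQ)$, and apply Lemma \ref{L:obvious} with $hq$ in place of $q$. It shows that $F_{bh}$ vanishes at infinity, uniformly for $b$ in compact subsets of $H[\Psi]$. Since $F_{bh}(a)$ is jointly continuous in $b$ and $a$, the map
\begin{equation}\label{E:cont}
H[\Psi]\to\mathcal B,\qquad b\mapsto F_{bh}
\end{equation}
is continuous. In particular, $F_h\in\mathcal B$.

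\medskip
\textsl{Step 2: A Baire space of singular points.}

Let $\cM$ be the closure of $\{(h,F_h):h\in\bH_C(\QQ)\}$ in $H_C\times\mathcal B$. It is completely metrizable. If $(h,F)\in\cM$, then passing to pointwise limits gives $F=F_h$, so $hq\Gamma$ is $C$-singular.

\medskip
\textsl{Step 3: Proper subvarieties are nowhere dense in $\cM$.}

Let $\bY\subseteq\bH_C$ be Zariski closed, and suppose that the closed set $\{(h,F)\in\cM:h\in\bY\}$ contains a nonempty open subset $O$ of $\cM$. The set
\[
R=\{h\in\bH_C(\QQ):(h,F_h)\in O\}
\]
is nonempty. Let $\bY'\subseteq\bY$ be its Zariski closure.

Let $h\in R$ and let $\Psi$ be elementary. By continuity of \eqref{E:cont}, $bh\in R$ for all rational $b\in H[\Psi]$ close to the identity. By real approximation, these $b$ are Zariski dense in the connected group $\bH[\Psi]$. Thus $\bH[\Psi]R\subseteq\bY'$, and hence $\bH[\Psi]\bY'\subseteq\bY'$. The groups $\bH[\Psi]$ with $\Psi$ elementary generate $\bH_C$. It follows that $\bY'=\bY=\bH_C$.

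\medskip
\textsl{Step 4: Conclusion.}

There are countably many proper $\QQ$-subvarieties of $\bH_C$. By Step 3 and Baire's theorem, the points $(h,F_h)\in\cM$ with $h$ generic are dense in $\cM$. The closure of their projection to $H_C$ contains $\bH_C(\QQ)$, so it is all of $H_C$. \qed

\subsection{Proof of Corollary \ref{C:SL}}
For $Y_d$, the edges $\lambda_I$ are the normalized projections to $\fa$ of the vectors $\sum_{i\in I}e_i$. The roots positive on $\lambda_I$ point along $e_i-e_j$ with $i\in I$ and $j\notin I$, and they span the cone $\fa_I$. So $\lambda_I\in\cE_C$ if and only if $\fa_I\subseteq C$.

In that case $H_C\subseteq\bP_{\lambda_I}(\RR)$ preserves the span of $\{e_j:j\notin I\}$, and the first assertion follows from Theorem \ref{T:structure}(1). If $C$ contains no $\fa_I$, then $\bH_C=\bG$ by Lemma \ref{L:lie}, and the second assertion follows from Theorem \ref{T:structure}(2). \qed

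\section{The dimension estimates}\label{S:dimension}

\subsection{Reformulation of singularity as a rate of escape}

\begin{proposition}\label{P:gauge}
Let $B\subset\fa$ be nonempty, compact, convex and $W$-invariant. Let $a\in\fa\setminus B$ and $C=\{t(a-b):t\ge0,\ b\in B\}$. Then $x\in X$ is $C$-singular if and only if
\[
\dist\big(\mu(e^{ta}x),tB\big)\to+\infty\qquad(t\to+\infty).
\]
\end{proposition}

\begin{proof}
We claim that for all $y\in X$ and $t\ge0$,
\begin{equation}\label{E:gauge}
\Big|\inf_{b\in tB}|\mu(e^{-b}y)|-\dist(\mu(y),tB)\Big|\le2c.
\end{equation}
If $b\in tB$, then $\conv(Wb)\subseteq tB$. So Lemma \ref{L:return}(1), applied to the point $e^{-b}y$, gives
\[
\dist(\mu(y),tB)\le|\mu(e^{-b}y)|+c.
\]
Conversely, take $w$ from Lemma \ref{L:return}(2), put $y'=e^{-w\mu(y)}y$, and let $b$ be the point of $tB$ nearest to $w\mu(y)$. Then $e^{-b}y=e^{w\mu(y)-b}y'$, so Lemma \ref{L:return}(1) gives
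\[
|\mu(e^{-b}y)|\le|w\mu(y)-b|+2c=\dist(\mu(y),tB)+2c.
\]
This proves \eqref{E:gauge}.

Since $a\notin B$, we have $|ta-b|\asymp t$ for $b\in tB$. Hence $x$ is $C$-singular if and only if $\inf_{b\in tB}|\mu(e^{ta-b}x)|\to+\infty$. Now apply \eqref{E:gauge} with $y=e^{ta}x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:speed}]
Let $B$ be the closed ball of radius $\sin\epsilon$ about $0$. The cone in Proposition \ref{P:gauge} is then $C(a,\epsilon)$, and $\dist(\mu,tB)=\max\{0,|\mu|-t\sin\epsilon\}$.
\end{proof}

\subsection{Very singular matrices}
From now on $X=Y_d$, $d=m+n\ge3$ and $a=a_{m,n}$. Let $\sys(x)$ be the length of a shortest nonzero vector of $x$. The definition of $\mu$ gives
\begin{equation}\label{E:sys}
\log\sys(x)=\min_i\mu_i(x)+O(1),\qquad-\min_i\mu_i(x)\asymp|\mu(x)|.
\end{equation}
Put $\delta_{m,n}=mn-mn/d$, and define
\[
\widehat\tau(x)=\liminf_{t\to+\infty}\frac{-\log\sys(e^{ta}x)}{t}\in[0,1/n],\qquad
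f(\tau)=\dim\{\theta:\widehat\tau(x_\theta)=\tau\},
\]
with $\dim\varnothing=0$. We quote two results from \cite[\S3.2]{DFSU}. The second completes work of Bugeaud, Cheung and Chevallier \cite{BCC}.

\begin{theorem}[\cite{DFSU}]\label{T:DFSU}
\leavevmode
\begin{enumerate}
\item For small $\tau>0$, the difference $\delta_{m,n}-f(\tau)$ is comparable to $\sqrt\tau$ if $(m,n)\ne(2,2)$, and to $\tau$ if $(m,n)=(2,2)$.
\item For $(m,n)=(1,2)$ and $\tau_*=(3\sqrt2-2)/14$,
\[
f(\tau)=\begin{cases}
\frac43-\frac43\sqrt{\tau-6\tau^3+4\tau^4}-2\tau+\frac83\tau^2&\text{if }0<\tau\le\tau_*,\\[2pt]
\frac{1-2\tau}{1+\tau}&\text{if }\tau_*\le\tau<\frac12.
\end{cases}
\]
\end{enumerate}
\end{theorem}

We must pass from level sets to superlevel sets. For this we recall the parts of \cite[\S4]{DFSU} that are needed.

A \emph{template} is a continuous piecewise linear map $L:[0,\infty)\to\RR^d$ with $L_1\le\dots\le L_d$, subject to conditions on its slopes. These force the sum of the coordinates to be constant. For every $\theta$, the vector of logarithms of the successive minima of $e^{ta}x_\theta$ stays at bounded distance from some template.

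At almost every time $t$, a template assigns $m$ plus signs and $n$ minus signs to the indices $1,\dots,d$. Whenever $L_k(t)<L_{k+1}(t)$, the numbers $p$ and $q$ of plus and minus signs among the first $k$ indices satisfy
\[
(L_1+\dots+L_k)'(t)=\frac pm-\frac qn.
\]
Let $\delta(t)$ be the number of pairs $i<j$ in which $i$ has a plus sign and $j$ has a minus sign, and put $\underline\delta(L)=\liminf_{T\to\infty}\frac1T\int_0^T\delta(t)\,dt$.

The \emph{variational principle} concerns a Borel family of templates that is closed under bounded perturbations. It states that the set of $\theta$ staying at bounded distance from some member of the family has dimension $\sup\underline\delta(L)$, the supremum being taken over the family.

\begin{lemma}\label{L:super}
Let $0<\tau<1/n$, and let $J$ be $[\tau,1/n]$ or $(\tau,1/n]$. Then
\begin{equation}\label{E:super}
\dim\{x\in Y_d:\widehat\tau(x)\in J\}=\dim Y_d-mn+\sup_{\sigma\in J}f(\sigma).
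\end{equation}
Moreover, $f(\sigma)\le\delta_{m,n}-\frac{m^2n}{d}\sigma$ for all $0<\sigma\le1/n$.
\end{lemma}

\begin{proof}
The function $\widehat\tau$ is invariant under $P=\bP_a(\RR)$, and $(g,\theta)\mapsto gx_\theta$ is a surjective local diffeomorphism from $P\times M_{m\times n}(\RR)$ to $Y_d$, as in \cite[Lemma 2.3]{GW}. So the left side of \eqref{E:super} equals $\dim Y_d-mn+\dim\{\theta:\widehat\tau(x_\theta)\in J\}$. Applying the variational principle to this set and to each level set gives \eqref{E:super}.

For the last assertion we use the potential function from the upper bound argument of \cite{DFSU}. Let $L$ be a template with $\liminf(-L_1(t)/t)=\sigma$. After subtracting a constant, we may assume that $\sum_iL_i=0$. Put $\psi=\max\{-mL_1,nL_d\}$, which is positive for large $t$. We claim that, almost everywhere on $\{\psi>0\}$,
\begin{equation}\label{E:potential}
mn-\delta\ge\frac{mn}{d}(1+\psi').
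\end{equation}

Suppose that $\psi=-mL_1$ near $t$. Let $k<d$ be the number of coordinates equal to $L_1$, and let $p,q$ be as above. From $kL_1+(d-k)L_d\ge0$ and $nL_d\le-mL_1$ we get $k\le m$. Also
\[
\psi'=-\frac mk\Big(\frac pm-\frac qn\Big),\qquad\text{so that}\qquad\frac{mn}{d}(1+\psi')=\frac{qm}{k}.
\]
Counting pairs in which a minus sign precedes a plus sign gives $mn-\delta\ge q(m-p)$. If $q=0$, then \eqref{E:potential} follows at once. If $q\ge1$, it follows from $m-p\ge m-k+1\ge m/k$.

If $\psi=nL_d$ near $t$, let $k$ count the coordinates equal to $L_d$, and let $p,q$ count their signs. The same computation gives $k\le n$ and
\[
mn-\delta\ge p(n-q)\ge\frac{pn}{k}=\frac{mn}{d}(1+\psi').
\]
This proves \eqref{E:potential}. Integrating it yields $\underline\delta(L)\le\delta_{m,n}-\frac{m^2n}{d}\sigma$, and the variational principle completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:dim}}
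By Theorem \ref{T:speed} and \eqref{E:sys}, there are $c_1,c_2>0$, depending only on $m$ and $n$, such that
\[
\{\widehat\tau\ge c_1\epsilon\}\subseteq D(C(a,\epsilon),Y_d)\subseteq\{\widehat\tau\ge c_2\epsilon\}.
\]
Choose $\tau_0>0$ such that Theorem \ref{T:DFSU}(1) holds on $(0,\tau_0]$. By Lemma \ref{L:super}, $\delta_{m,n}-f$ is bounded below by a positive constant on $[\tau_0,1/n]$. Hence, for small $\tau>0$, the quantity $\delta_{m,n}-\sup_{[\tau,1/n]}f$ is comparable to $\sqrt\tau$ if $(m,n)\neq(2,2)$, and to $\tau$ otherwise. Now apply \eqref{E:super} with $\tau=c_1\epsilon$ and with $\tau=c_2\epsilon$. \qed

\subsection{Proof of Theorem \ref{T:SL3}}
Here $a=(1,-\frac12,-\frac12)$. Write $C=C(a,\epsilon)$.

If $\pi/6\le\epsilon<\pi/2$, the only roots in $C$ are those along $e_1-e_2$ and $e_1-e_3$. So $C^\sharp$ is the half-plane $\{b\in\fa:b_1\le0\}$, which meets $C$ only at $0$. Theorem \ref{T:structure}(3) gives the dimension $8-2=6$.

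Now let $\epsilon<\pi/6$, and put $\tau=\tan\epsilon/(\sqrt3-\tan\epsilon)\in(0,\frac12)$. Let $B$ be the triangle $\{b\in\fa:\min_ib_i\ge-\tau\}$. It does not contain $a$, and the vertices of $a-B$ are
\[
(1-2\tau)a\qquad\text{and}\qquad(1+\tau)a\pm\tfrac{3\tau}2(0,1,-1).
\]
The last two make an angle with $a$ whose tangent is $\sqrt3\,\tau/(1+\tau)=\tan\epsilon$. So $a-B$ spans the cone $C$.

We have $\dist(\mu,tB)\asymp\max\{0,-\min_i\mu_i-\tau t\}$. By Proposition \ref{P:gauge} and \eqref{E:sys}, a lattice $x$ is therefore $C$-singular if and only if $\sys(e^{ta}x)=o(e^{-\tau t})$. In particular,
\[
\{\widehat\tau>\tau\}\subseteq D(C,Y_3)\subseteq\{\widehat\tau\ge\tau\}.
\]

Every $\theta$ on a rational line has $\widehat\tau(x_\theta)=\frac12$. Together with Lemma \ref{L:super}, this gives $f(\frac12)=1$. By Theorem \ref{T:DFSU}(2), $f<1$ on $[\tau_*,\frac12)$, while on $(0,\tau_*]$ we may write
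\[
f(\sigma)=2-\tfrac23\Big(\sqrt{1+2\sigma-2\sigma^2}+\sqrt{\sigma-2\sigma^2}\Big)^2.
\]
This function is continuous and decreasing on $(0,\tau_*]$, and it equals $1$ at $\sigma=1/26$. So the supremum in \eqref{E:super} is $\max\{f(\tau),1\}$ for both choices of $J$, and
\[
\dim D(C,Y_3)=6+\max\{f(\tau),1\}.
\]
Finally, $\tau=1/26$ corresponds to $\tan\epsilon=\sqrt3/27$. \qed

\end{document}
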